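\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\el}[1]{\mathsf{#1}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{AC-Reachability and Voltage Collapse on Tree Networks are PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An operating point is useful only if the network can be brought to it. This paper shows that deciding whether it can is PSPACE-complete, already for tree networks. The result covers both standard forms of the question: whether a feasible path joins two operating points, and whether a load increase can be completed before voltage collapse. The first is hard even with bounded data and a constant tolerance. The second is hard even with no operating limits. On meshed networks with inductive and capacitive lines, it is also PSPACE-complete to decide whether the no-load solution continues to a given load.
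\end{abstract}

\section*{Nomenclature}
\begin{tabular}{ll}
$V_i$, $v$ & complex voltage, squared magnitude\\
$D_i$ & complex power demand\\
$z$ & impedance\\
$\cone$ & set of admissible impedances\\
$\Delta$ & bound on phase angle differences\\
$\lambda$, $\lambda^*$ & loading parameter, loading margin\\
$u$ & scaled voltage deviation\\
$s=p+\I q$ & scaled power flow\\
$\eta$ & scale of the signals in a network
\end{tabular}

\section{Introduction}

Power networks move continuously between steady states. A new dispatch must be reached without violating the operating limits, which raises the \emph{AC-reachability} problem: decide whether a feasible path joins two operating points. A growing load must be served without losing the current power flow solution, which raises the \emph{voltage collapse} problem: decide whether this solution survives a given load increase.

Earlier complexity results concern the existence of a single operating point. Lehmann, Grastien, and Van Hentenryck proved that AC-feasibility is NP-hard on trees \cite{lgv}, and Bienstock and Verma proved strong NP-hardness on general networks \cite{bv}. A recent preprint reports that it is complete for the existential theory of the reals, $\exists\R$ \cite{gusev}, a class now known to lie in the counting hierarchy \cite{meiburg,openai}. On trees, however, optimal power flow can be solved to any fixed tolerance in polynomial time \cite{bm}. If all lines of a tree have the same $r/x$ ratio, convex programming also finds the high-voltage power flow solution whenever a solution exists \cite{dms}.

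Feasible regions can be disconnected \cite{bukhsh}, and several methods search for feasible paths \cite{lee,turizo} or certify their absence \cite{narimani}. The collapse point is usually computed by continuation \cite{cpf}, and continuation from no load is a standard way to select the physically meaningful solution \cite{trias}. To our knowledge, the complexity of these problems has not been determined.

This paper proves that AC-reachability and voltage collapse are PSPACE-complete on trees. The proofs are valid for maximum degree three, arbitrarily small phase angle differences, and $r/x$ ratios in any prescribed open interval. Reachability remains hard at a constant tolerance, where the static problem is polynomial. The loading margin is PSPACE-hard to approximate within any constant factor. A third result extends the hardness to continuation from no load on meshed networks.

The main step is to show that a feeder with constant-power demands can run programs on three real registers. This is in the spirit of the three-register programs of Ben-Or and Cleve \cite{boc}. The reachability proof starts from a word problem of Wrochna \cite{wrochna}. The collapse proof uses reversible computation \cite{bennett,eppstein} and two alternately updated variables, as in \cite{branicky}. Its closest predecessor is the PSPACE-completeness of the homotopy method for fixed points \cite{gps}.

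\section{Problem Definition}

A network has buses $0,1,\dots$ and lines $ij$ with rational complex impedances $z_{ij}\neq0$. A vector $V$ of complex voltages serves the demands
\[
D_i(V)=\sum_{j\text{ adjacent to }i}V_i\,\overline{(V_j-V_i)/z_{ij}} .
\]
Generation is negative demand.

\emph{AC-reachability} receives rational lower and upper limits on every $|V_i|$, $\operatorname{Re}D_i$, and $\operatorname{Im}D_i$, and two rational voltage vectors within these limits. It asks whether a continuous path within the limits joins the two vectors.

\emph{Voltage collapse} receives a rational base case $V^0$ with $V^0_0=1$ and a rational direction $d$. It has no limits, only the equations
\begin{equation}\label{eq:cpf}
V_0=1,\qquad D_i(V)=D_i(V^0)+\lambda d_i\quad(i\neq0).
\end{equation}
A solution is \emph{regular} if the real Jacobian of \eqref{eq:cpf} with respect to $V$ is nonsingular. The base case must be regular. It then starts a unique maximal continuous curve of regular solutions, parametrized by $\lambda\in[0,\lambda^*)$. We call this curve the \emph{branch} and $\lambda^*$ the \emph{loading margin}. The problem asks whether $\lambda^*>1$.

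We fix $\Delta>0$, rational numbers $0<V_{\min}<1<V_{\max}$, and a nonempty open interval of positive $r/x$ ratios. Let $\cone$ be the set of rational impedances $r+\I x$ with $x>0$ and $r/x$ in this interval, and fix $z_0\in\cone$. We write $z\cdot s=\operatorname{Re}(\bar zs)$ and use the maximum norm for vectors. A quantity is \emph{exponentially bounded} if its logarithm is at most a known polynomial in the input size.

Trees are rooted at bus $0$. Suppose that a line of impedance $z$ delivers power $S$ to its lower bus, whose squared voltage magnitude is $v\ne0$. The values at its upper end are \cite{baranwu}
\begin{equation}\label{eq:line}
v'=v+2z\cdot S+|z|^2\frac{|S|^2}{v},\qquad S'=S+z\frac{|S|^2}{v},
\end{equation}
and $V'=V(1+z\bar S/v)$. On a tree, these formulas give a smooth bijection, with smooth inverse, between nonzero voltages up to a common rotation and the magnitudes and flows satisfying \eqref{eq:line}. Solutions and their regularity can thus be studied in either set of variables.

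\begin{lemma}\label{lem:member}
AC-reachability and voltage collapse are in PSPACE.
\end{lemma}
\begin{proof}
Whether two rational points are connected in a set defined by a Boolean combination of polynomial inequalities of bounded degree can be decided in PSPACE \cite{canny}. This covers reachability. For collapse, let $Z$ be the set of $(V,W,\lambda)$ such that \eqref{eq:cpf} holds, $0\le\lambda\le1$, and $W$ is the inverse of the Jacobian. The set $Z$ is closed, and each of its components is a graph over an interval of values of $\lambda$. Hence $\lambda^*>1$ if and only if the base case is connected to $(0,0,1)$ in the union of $Z$ and the hyperplane $\lambda=1$.
\end{proof}

\section{Tree Networks Run Programs}

This section defines programs and translates them into networks. A \emph{state} is a pair $(u,s)$ with $u\in\R$ and $s=p+\I q$. We call $u,p,q$ the \emph{registers}. A \emph{program} is a rooted tree of the following elements, each of which outputs a state.
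\begin{itemize}
\item $\el{Seed}$ is a leaf with a real variable $\sigma$. It outputs $(\sigma,0)$.
\item $\el{Parabola}$ is a leaf with a real variable $\sigma$. It outputs $(\frac54\sigma^2,-\sigma z_0)$.
\item $\el U(z)$, for $z\in\cone$, maps $(u,s)$ to $(u+z\cdot s,s)$.
\item $\el L(z)$, for $z\in\cone$, maps $(u,s)$ to $(u,s-uz)$.
\item $\el{Add}(c)$ maps $(u,s)$ to $(u,s+c)$. Here $c$ is a rational constant, or $\lambda$, or $\I\xi$ for a real \emph{control} $\xi$.
\item $\el{Join}$ maps $(u,s)$ and $(u',s')$ to $(u,s+s')$ and imposes the equation $u=u'$.
\end{itemize}
We also allow a leaf whose output is an arbitrary incoming state.

The \emph{parameters} $t$ of a program are $\lambda$, the controls, the incoming state, and some designated leaf variables. All other leaf variables and all outputs are the unknowns $y$. The elements give a system of equations $F_0(y,t)=0$. The program is \emph{explicit} if this system has a polynomial solution $y^*(t)$ at which $\det\partial_yF_0=\pm1$. Appending $\el U$, $\el L$, or $\el{Add}$ preserves this property.

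\begin{lemma}\label{lem:affine}
Every rational affine map of the registers with determinant one, and every translation by $\lambda$ times a rational vector, is a product of $O(1)$ elements with coefficients of polynomial length.
\end{lemma}
\begin{proof}
Let $z\in\cone$ and $w=z/|z|^2\in\cone$. The map $A=\el U(z)\el L(w)$ fixes the line $u=z\cdot s=0$ pointwise. On the plane spanned by $(1,0)$ and $(0,w)$, it has the matrix $\left(\begin{smallmatrix}0&1\\-1&1\end{smallmatrix}\right)$, of order six. Hence $\el U(z)^{-1}=\el L(w)A^5$ and $\el L(w)^{-1}=A^5\el U(z)$.

Every rational complex number is a difference of two elements of $\cone$, so we obtain $\el U(z)$ and $\el L(z)$ for all rational $z$. These maps and their commutators include all elementary matrices, and Gaussian elimination gives $SL_3(\mathbb Q)$. Conjugates of $\el{Add}$ give the translations.
\end{proof}

\noindent
A \emph{device} for a polynomial $h(\sigma,\lambda)$ is an explicit program whose parameters are $\lambda$ and one leaf variable $\sigma$, and whose root outputs $(u,p,q)=(\sigma,0,h(\sigma,\lambda))$. Its size is its number of elements.

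\begin{lemma}\label{lem:device}
Let $h$ and $g$ have devices of sizes $a$ and $b$.
\begin{enumerate}
\item With $a+O(1)$ more elements, an explicit program can add $\pm h(x,\lambda)$ to a register, where $x$ is another register, and remain explicit.
\item Affine functions and $\sigma^2$ have devices of size $O(1)$.
\item The sum $h+g$, the product $hg$, and the composition $g(h(\sigma,\lambda),\lambda)$ have devices of sizes $a+b+O(1)$, $O(a+b)$, and $2a+b+O(1)$.
\item A composition of $m$ functions with devices of size at most $a$ has a device of size $O(m^2a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Joining a device to a program performs $q\leftarrow q+h(u,\lambda)$. It turns $\sigma$ into an unknown and adds one equation. After the other unknowns are eliminated, this equation has derivative $\pm1$ in $\sigma$, so the program remains explicit. Conjugating by a signed permutation of determinant one proves the first claim.

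Affine functions follow from Lemma~\ref{lem:affine}. The output of $\el{Parabola}$ is $\sigma e_1+\sigma^2e_2$ for two independent rational vectors $e_1,e_2$. A matrix in $SL_3(\mathbb Q)$ maps it to $(\sigma,0,\sigma^2)$.

For a sum, start from $\el{Seed}$ and add $h(u)$ and $g(u)$ to $q$. For a composition, add $h(u)$ to $p$, add $g(p)$ to $q$, and subtract $h(u)$ from $p$. For a product, use $4hg=(h+g)^2-(h-g)^2$. Finally, splitting a composition into two halves recursively gives size $O(3^{\lceil\log_2m\rceil}a)$.
\end{proof}

\noindent
Every variable in these devices is an affine function of $\lambda$ and a few intermediate values of the expression being computed. The variables are therefore exponentially bounded whenever these values are.

The next lemma realizes a program with the exact AC equations. Each bus has a nominal demand, and $e$ denotes the vector of deviations from it at the buses other than the root.

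\begin{lemma}\label{lem:real}
Consider an explicit program whose variables are bounded by $M\ge2$ when $t$ ranges over a box $T$, and let $0<\mu<1$. In time polynomial in the encoding length, $\log M$, and $\log(1/\mu)$, one can compute $\rho,\eta>0$ and a tree network of maximum degree three with impedances in $\cone$, such that the following hold for $t\in T$ and $\|e\|\le\eta^8$.
\begin{enumerate}
\item Each state $(u,s)$ belongs to a bus with $|V|^2=1+\eta^2u$, and $\eta^2s$ is the power drawn by the elements below it. In these variables the power flow equations form a system $F(y,t,e)=0$.
\item This system has exactly one solution $\hat y(t,e)$ within distance $\rho$ of $y^*(t)$. It is smooth in $(t,e)$, $\partial_yF$ is nonsingular at it, and
\[
\|\hat y-y^*\|\le\min(\mu,\rho/2),\qquad\|\partial_t\hat y-\partial_ty^*\|\le\mu .
\]
\item At this solution, all voltage magnitudes are within $\mu$ of $1$ and all phase angle differences are at most $\mu$.
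\end{enumerate}
The construction works for every smaller $\eta$ as well.
\end{lemma}
\begin{proof}
We build the network from the leaves up, so that each subprogram has a top bus. $\el{Seed}$ is a new bus, $\el{Add}(c)$ adds $\eta^2c$ to the demand of the top bus, and $\el{Join}$ identifies two top buses. The other elements create lines. Let $K=\eta^{-4}$. The estimates below follow from \eqref{eq:line}. They also hold for first derivatives, with exponentially bounded constants independent of $\eta$.

$\el U(z)$ is a line of impedance $z/2$. For $v=1+\eta^2u$ and $S=\eta^2s$, we get $v'=1+\eta^2(u+z\cdot s)+O(\eta^4)$ and $S'=\eta^2s+O(\eta^4)$.

$\el L(z)$ is a line of impedance $z/K^2$, together with an extra demand $K$ at its lower bus and $-K-z$ at its upper bus. It delivers $S=K+\eta^2s$, so $v'=v+O(\eta^4)$ and
\begin{align*}
S'-K-z&=\eta^2s+z(1/v-1)+O(\eta^6)\\
&=\eta^2(s-uz)+O(\eta^4).
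\end{align*}

$\el{Parabola}$ starts with a leaf whose squared voltage is written $v=1+\eta\sigma$. We first apply the construction for $\el L(\eta z_0)$. This gives the squared voltage $v_1=v+O(\eta^5)$ and the power $\eta z_0g$, where $g=1/v-1$. We then add a line of impedance $z_0/(2\eta|z_0|^2)$. Since $v+g=1+(v-1)^2/v$, its upper end has
\begin{align*}
v'&=v_1+g+\frac{g^2}{4v_1}=1+\tfrac54\eta^2\sigma^2+O(\eta^3),\\
S'&=\eta z_0g+\frac{\eta z_0g^2}{2v_1}=-\eta^2\sigma z_0+O(\eta^3).
\end{align*}

The deviations $e$ are absorbed by these error terms. Hence $F-F_0$ and its first derivatives are $O(\eta)$ within distance one of $y^*$. Every line has $|z||S|=O(\eta)$, which gives the third claim. Inserting the identity $A^6$ from the proof of Lemma~\ref{lem:affine} between elements ensures that a bus carries at most one $\el{Join}$ or $\el{Add}$, and thus has degree at most three.

Let $J=\partial_yF_0(y^*(t),t)$. As $\det J=\pm1$, Cramer's rule shows that $J^{-1}$ is exponentially bounded. Let $\Gamma\ge1$ bound $\|J^{-1}\|$, the first two derivatives of $F_0$, and the constant in $F-F_0=O(\eta)$. Put $\rho=1/(4\Gamma^2)$ and assume $\eta\le\rho^2$. On the ball of radius $\rho$ around $y^*(t)$, the map $y\mapsto y-J^{-1}F(y,t,e)$ has derivative of norm at most $\Gamma^2(\rho+\eta)\le1/2$. It moves the center by at most $\Gamma^2\eta$. It therefore has a unique fixed point $\hat y$, within $2\Gamma^2\eta\le\rho/2$ of the center, and $\partial_yF$ is nonsingular there. Finally, $\partial_t\hat y=-(\partial_yF)^{-1}\partial_tF$ differs from $\partial_ty^*$ by at most $O(\Gamma^{O(1)}\eta)$. An $\eta$ of polynomial length thus suffices.
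\end{proof}

\noindent
The same contraction computes $\hat y$ to any polynomial number of bits in polynomial time. The proof also applies if the equation of one $\el{Join}$ is omitted from both $F_0$ and $F$.

\section{AC-Reachability on Trees is PSPACE-Complete}

Let $\Sigma=\{1,\dots,k\}$ and $H\subseteq\Sigma^2$. An \emph{$H$-word} is a word in which all pairs of consecutive letters belong to $H$. Wrochna proved that, for some fixed $H$, it is PSPACE-complete to decide whether one $H$-word can be turned into another of the same length by changing one letter at a time, with only $H$-words in between \cite{wrochna}. We fix this $H$ and first make the problem continuous.

For words of length $n\ge2$, take real variables $a_1,t_1,a_2,\dots,t_{n-1},a_n$. The variable $a_i$ holds a letter, and the $t_i$ act as locks. With $\Lambda=\{a+kb\mid(a,b)\in H\}$, the constraints are
\begin{align}
&a_i\in\Sigma\ \text{ or }\ t_i=1,\label{c1}\\
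&a_{i+1}\in\Sigma\ \text{ or }\ t_i=-1,\label{c2}\\
&a_i+ka_{i+1}\in\Lambda\ \text{ or }\ |t_i|=1,\label{c3}\\
&\max(t_i,0)=\max(-t_{i-1},0),\label{c4}
\end{align}
for all $i$ for which the variables exist. Each constraint says that two independent linear forms in three consecutive variables lie in a closed subset of the plane. A \emph{near-solution} is a point at which every such pair is within $\beta=1/(20k)$ of its set. A word $w$ is represented by the point $a=w$, $t=0$.

\begin{lemma}\label{lem:words}
If $w$ can be turned into $w'$, a path of solutions in $[-k,k]^{2n-1}$ joins their points. Conversely, if a path of near-solutions starts within $\beta$ of $w$ and ends within $\beta$ of $w'$, then $w$ can be turned into $w'$.
\end{lemma}
\begin{proof}
To change letter $i$, move $t_i$ to $1$ and $t_{i-1}$ to $-1$ at the same rate, slide $a_i$ to its new value, and return the locks to $0$. This preserves \eqref{c1}--\eqref{c4}.

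For the converse, let $o_i=\max(t_i,0)$ for $i<n$ and $o_n=\max(-t_{n-1},0)$. By \eqref{c4}, $o_{i+1}$ is within $2\beta$ of $\max(-t_i,0)$. Hence $\min(o_i,o_{i+1})\le1/10$. Call position $i$ \emph{closed} if $o_i\le1/2$ and \emph{open} otherwise. By \eqref{c1} and \eqref{c2}, a closed position has $a_i$ within $\beta$ of a letter. If $i$ and $i+1$ are both closed, then $|t_i|\le0.6$. By \eqref{c3} and $(k+2)\beta<1$, their letters then form a pair in $H$.

Sample the path so finely that every variable moves by less than $1/10$ between samples. At each sample, record the letter of every closed position and keep the previous letter of every open position. A letter can change only if its position was open at the previous sample. Adjacent letters therefore never change together.

We claim that every recorded word is an $H$-word. If positions $i$ and $i+1$ are both closed, their pair is in $H$. If one is open, the other is closed at this sample and at the previous one, so neither letter has changed. The claim follows by induction. Simultaneous changes are at nonadjacent positions and can be made one at a time.
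\end{proof}

\begin{theorem}\label{thm:reach}
AC-reachability is PSPACE-complete on trees of maximum degree three with impedances in $\cone$ and voltage limits $[V_{\min},V_{\max}]$ at every bus. Moreover, there are a constant $\delta>0$ and a finite set containing all the input numbers for which it is PSPACE-hard to distinguish the following cases:
\begin{enumerate}
\item a path exists with all limits tightened by $\delta$ and all phase angle differences at most $\Delta$;
\item no path exists even with all limits relaxed by $\delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:member}, only hardness is needed. Let $w,w'$ be $H$-words of length $n$, and rename the variables above $x_1,\dots,x_{2n-1}$ in order.

\emph{Sensors.} Let $\kappa=V_{\max}^2-V_{\max}$. A \emph{sensor} is a leaf with nominal demand $-\kappa\eta^4z_0/|z_0|^2$, attached by a line of impedance $\eta^{-4}z_0$ to a bus that carries no $\el{Join}$ or $\el{Add}$. Then $z\bar S=-\kappa$. On the solution with $|V|^2>\kappa$ at the leaf, the angle difference is zero and the parent has magnitude $|V|-\kappa/|V|$. This function equals $1$ at $V_{\max}$ and has slope between $1$ and $2$. A demand deviation of $\eta^8$ changes these relations by $O(\eta^4)$.

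Put $\delta=\eta^8/3$. For small $\eta$, the leaf meets its voltage limits with margin more than $\delta$ if the parent has $u\le-1/2$. It exceeds $V_{\max}$ by more than $\delta$ if $u\ge1/2$. A sensor draws power $O(\eta^4)$, so Lemma~\ref{lem:real} remains valid with sensors, except that their leaves have magnitude near $V_{\max}$.

\emph{Tests.} Suppose that the registers lie in the cube $[-3k-4,3k+4]^3$. For a register $x$, a \emph{bound test} moves $\pm x-(k+1)$ into $u$ by Lemma~\ref{lem:affine}, attaches a sensor, and undoes the move, once for each sign.

A \emph{planar test} checks that two independent linear forms $(\ell_1,\ell_2)$ lie near a closed set $Z$. Complete them by $\ell_3$ to a matrix in $SL_3(\mathbb Q)$, with $|\ell_3|\le B$ on the cube. By the Weierstrass theorem, there is a rational polynomial $G(\ell_1,\ell_2)$ which, on the cube, is at most $-B-1$ within distance $\beta/4$ of $Z$ and at least $B+1$ at distance $\beta/2$ or more. It is a linear combination of powers of forms $\ell_1+m\ell_2$ with integer $m$. By Lemmas~\ref{lem:affine} and~\ref{lem:device}, we can add $G$ to $\ell_3$, move the sum into $u$, attach a sensor, and undo these steps.

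\emph{The network.} The program is a $\el{Seed}$ followed by $2n-1$ \emph{cells}. Cell $j$ does the following.
\begin{enumerate}
\item It adds a control $\xi_j$ to $q$. The registers, called its \emph{window}, now stand for $(x_{j-2},x_{j-1},x_j)$.
\item It applies bound tests to all three registers.
\item If $j\ge3$, it applies the planar tests for the constraints among \eqref{c1}--\eqref{c4} on these variables.
\item It performs $(u,p,q)\leftarrow(p,q,u)$.
\end{enumerate}
There are only three types of cells. Apply Lemma~\ref{lem:real} to each type with a common $\eta$, with incoming state in $[-k-3,k+3]^3$, with $|\xi_j|\le2k+1$, and with a constant $\mu$ much smaller than $\beta/k$, $\Delta$, $1-V_{\min}$, and $V_{\max}-1$. None of these numbers depends on $n$.

Every real and reactive demand may differ by $2\delta$ from its nominal value. A bus with a control has an additional reactive range $\pm\eta^2(2k+1)$. The root has demand limits wide enough never to bind.

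Define $x_j$ as the third entry of the window of cell $j$. Suppose that every cell is at its solution $\hat y$. Each cell then copies its window with error at most $\mu$, and each variable is copied only twice. Hence
\begin{equation}\label{eq:window}
\|\text{window }j-(x_{j-2},x_{j-1},x_j)\|\le2\mu\qquad(j\ge3).
\end{equation}
In particular, errors do not accumulate along the feeder.

Given a solution $x\in[-k,k]^{2n-1}$ of \eqref{c1}--\eqref{c4}, set the seed and $e$ to zero. Then choose $\xi_1,\xi_2,\dots$ in turn so that the $x_j$ take the given values. This defines an operating point $V(x)$, with angle zero at the root, that is continuous in $x$. By \eqref{eq:window}, all tests pass, and all limits hold with margin more than $\delta$, uniformly in $n$.

The endpoints of the instance are $V(w)$ and $V(w')$, rounded to multiples of a small constant. They are computable in polynomial time, since each cell amplifies numerical errors by at most a constant factor. The degrees and admittances are bounded, so a constant precision keeps the rounding segments within the tightened limits and every cell at its solution $\hat y$. All input numbers thus come from a finite set.

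\smallskip\noindent
Case 1: $w$ can be turned into $w'$.\\
The image under $V(\cdot)$ of the path from Lemma~\ref{lem:words}, extended by the two rounding segments, satisfies the tightened limits and the angle bound.

\smallskip\noindent
Case 2: a path within the relaxed limits joins the endpoints.\\
Its demands determine continuous controls $|\xi_j|\le2k+1$ and deviations $\|e\|\le\eta^8$, measured in real and imaginary parts. Call a time \emph{good} if every cell has its incoming state in $[-k-3,k+3]^3$ and is at its solution $\hat y$, with $|V|^2>\kappa$ at its sensors.

The initial time is good, and the good times form a closed set. At a good time, the bound tests keep all windows, and hence all incoming states, in the interior of this cube. The uniqueness in Lemma~\ref{lem:real} then shows that nearby times are good. So all times are good.

The planar tests and \eqref{eq:window} now show that $x$ follows a path of near-solutions. By Lemma~\ref{lem:words}, $w$ can be turned into $w'$.
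\end{proof}

\section{Voltage Collapse on Trees is PSPACE-Complete}

There are now no controls and no limits. The idea is to use $\lambda$ as a clock that drives a reversible computation stored in two real variables. We first construct the clock and the logic.

For $j=0,\dots,6$, let
\[
w_j(\tau)=\max\bigl(0,\,1-7\operatorname{dist}(\tau-j/7,\mathbb Z)\bigr).
\]
These weights have period one and sum to one. Between $j/7$ and $(j+1)/7$, only $w_j$ and $w_{j+1}$ are nonzero, with indices taken modulo $7$.

\begin{lemma}\label{lem:logic}
Devices for the following polynomials can be built in polynomial time, with exponentially bounded variables on the stated intervals.
\begin{enumerate}
\item Given a Boolean circuit for a map $\varphi$ of $\{0,\dots,N-1\}$ into itself, with $N$ a power of two: a polynomial $\tilde\varphi$ on $[-1,N]$ such that $|\tilde\varphi(x)-\varphi(k)|\le10^{-3}$ and $|\tilde\varphi'(x)|\le10^{-3}$ whenever $|x-k|\le1/4$ and $k\in\{0,\dots,N-1\}$.
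\item Given $P=2^m$ and $\mu>0$ in binary: polynomials $\tilde w_j$ with $|\tilde w_j(\lambda)-w_j(P\lambda)|\le\mu$ on $[0,1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The cubic $\chi(x)=3x^2-2x^3$ maps $[0,1]$ to itself. It multiplies the distance to $1/2$ by at least $11/8$ while that distance is at most $1/4$. If $x$ is at distance $d$ from $\{0,1\}$, then $\chi(x)$ is at distance at most $3d^2$, and $\chi'(x)\le\min(3/2,6d)$. Hence $O(\log(R/\alpha))$ iterations of $\chi$, applied to $1/2+x/(2R)$, give a polynomial $\theta:[-R,R]\to[0,1]$ with the following property. For $|x|\ge\alpha$, it is within $\alpha$ of the unit step function and $|\theta'(x)|\le\alpha$.

For the first claim, take a NAND circuit with wires $0,\dots,W-1$ in topological order, inputs first. Let $R=2^{W+3}$ and $\alpha=10^{-5}2^{-3W}$. Within $1/3$ of an integer in $[0,2^{j+1})$, the function $\theta_j(x)=\theta(x-2^j+1/2)$ reads bit $j$, and $r_j(x)=x-2^j\theta_j(x)$ deletes it. So $B_j=\theta_j\circ r_{j+1}\circ\dots\circ r_{W-1}$ reads bit $j$ of an integer in $[0,2^W)$. A gate $j$ with inputs $a,b$ is the map
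\[
x\mapsto x+2^j\bigl(1-B_a(x)B_b(x)\bigr).
\]
Let $\tilde\varphi$ be the composition of all gates, followed by $\sum_i2^iB_{o(i)}$, where $o(i)$ is the $i$-th output wire.

Near integers, each gate and each $r_j$ changes the offset from the nearest integer by at most $2^{W+2}\alpha$ and has derivative within $2^{W+2}\alpha$ of $1$. Any chain contains at most $2W$ such maps and ends with some $\theta_j$. This gives both estimates. Since $0\le\theta\le1$, all arguments of $\theta$ stay in $[-R,R]$ for every $x\in[-1,N]$. The size is polynomial by Lemma~\ref{lem:device}, as long compositions are nested only to constant depth.

For the second claim, $x(2\theta(x)-1)$ is within $2R\alpha$ of $|x|$. On $[0,2P]$, the distance to $\mathbb Z$ is the composition of the folds $x\mapsto|x-2^i|$ for $i=m,\dots,0$, followed by $x\mapsto1/2-|x-1/2|$. These maps are $1$-Lipschitz, so their approximation errors add. We apply them to $P\lambda+1-j/7$ and use $\max(0,x)=(x+|x|)/2$, with $R=32P$ and $\alpha$ small enough.
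\end{proof}

\noindent
The next lemma reduces the truth of a quantified Boolean formula, a PSPACE-complete problem \cite{sm}, to the continuation of a fixed point in the plane. Let $Q=[-1/10,1/10]^2$.

\begin{lemma}\label{lem:machine}
Given a quantified Boolean formula $\Psi$ and $\gamma\in(0,1)$, one can compute in polynomial time numbers $N\ge4$ and $\lambda_0>0$ and a polynomial map $\Phi(X,Y,\lambda)\in\R^2$. Each component of $\Phi$ is a sum of a polynomial in $(X,\lambda)$ and a polynomial in $(Y,\lambda)$, given by devices with exponentially bounded variables on $[-1,N]\times[0,1]$.

Let $0\le\lambda_1\le\lambda_0$. Let $\hat\Phi$ be any smooth map on $[-1,N]^2\times[\lambda_1,1]$ that is within $10^{-3}$ of $\Phi$, together with its derivatives in $X$ and $Y$. Then the following hold.
\begin{enumerate}
\item For $\lambda\le\lambda_0$, $\hat\Phi$ maps $Q$ into $Q/2$ with Lipschitz constant at most $1/2$.
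\item A continuous curve of fixed points of $\hat\Phi$ that starts in $Q$ at $\lambda_1$ never meets the boundary of $[-1,N]^2$.
\item If $\Psi$ is false, such a curve exists up to $\lambda=1$, and $I-\partial_{X,Y}\hat\Phi$ is nonsingular along it. If $\Psi$ is true, no such curve reaches $\lambda=\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Psi$ have variables $x_1,\dots,x_n$ and matrix $\psi$. We use the bits $x_j,c_j,c'_j$ and an output bit, all initially zero. We define a sequence $\mathcal R_j(y)$ of involutions that adds to a bit $y$, modulo two, the value of $\Psi$ with $x_1,\dots,x_j$ fixed. It restores all other bits, provided those of index above $j$ start at zero.

The sequence $\mathcal R_n(y)$ adds $\psi(x)$ to $y$. For $\mathcal R_{j-1}(y)$, first run the block
\[
\mathcal R_j(c_j),\quad\text{flip }x_j,\quad\mathcal R_j(c'_j),\quad\text{flip }x_j .
\]
Then add $c_j\vee c'_j$ or $c_j\wedge c'_j$ to $y$, according to the quantifier, and run the block again. Let $G_0,\dots,G_{L-1}$ be the sequence $\mathcal R_0$ for the output bit, and let $G_t$ be the identity for $t\ge L$. The map $G_t$ is computable in time polynomial in $|\Psi|$ and $\log t$.

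Choose $P=2^m\ge(L+1)/\gamma$. Encode a counter $t$ modulo $P$ and the bit vector $\omega$ as an integer in $\{0,\dots,N-1\}$. The bijection $f(t,\omega)=(t+1,G_t\omega)$, its inverse $g$, and the output bit $b$ have polynomial circuits. If $\Psi$ is true, then $b(f^t(0))=1$ for some $t\le L$. Otherwise $b(f^t(0))=0$ for all $t$.

Let $\iota,\tilde f,\tilde g,\tilde b$ be the polynomials of Lemma~\ref{lem:logic} for the identity, $f$, $g$, and $b$. Define $\Phi=\sum_j\tilde w_j(\lambda)\Phi_j$ from the middle column below.
\[
\begin{array}{c|l|l}
j&\Phi_j&\pi_j\\\hline
0&(\iota(X),\ \iota(X))&(k,k)\\
1&(\iota(X),\ \tilde b(X))&(k,0)\\
2&(\iota(X),\ \tilde b(X)+Y^2)&(k,0)\\
3&(\iota(X),\ \tilde b(X))&(k,0)\\
4&(\iota(X),\ \tilde f(X))&(k,f(k))\\
5&(\tilde g(Y),\ \iota(Y))&(k,f(k))\\
6&(\iota(Y),\ \iota(Y))&(f(k),f(k))
\end{array}
\]
The $\Phi_j$ and their derivatives are exponentially bounded on $[-1,N]^2$. We can thus choose the $\tilde w_j$ so that $\Phi$ is within $10^{-3}$ of $\sum_jw_j(\tau)\Phi_j$, where $\tau=P\lambda$, together with its derivatives in $X$ and $Y$.

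Consider the period $t\le\tau\le t+1$, and let $k=f^t(0)$. Suppose first that $b(k)=0$. Let $\pi(\tau)$ interpolate linearly between the points $\pi_0,\dots,\pi_6$ and $\pi_7=\pi_6$, at times $t+j/7$. On each of the seven intervals, the two active maps read only coordinates of $\pi(\tau)$ that are constant integers. The term $Y^2$ is active only when the second coordinate is $0$.

On the square $\pi(\tau)+Q$, the map $\hat\Phi$ is therefore within $0.003+0.01$ of $\pi(\tau)$ and has Lipschitz constant below $1/2$. It has a unique fixed point in this square, which lies in the interior, depends continuously on $\lambda$, and has $I-\partial_{X,Y}\hat\Phi$ nonsingular. No continuous curve of fixed points can leave the square. The period ends where the next one begins. This proves the first claim with $\lambda_0=1/(7P)$, and it proves the other claims when $\Psi$ is false.

Now let $t\le L$ be the first period with $b(k)=1$. The same argument brings the curve near $(k,1)$ at $\tau=t+1/7$. On the next interval, $w=w_2(\tau)$ grows from $0$ to $1$. A fixed point with $|X-k|\le1/10$ satisfies
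\[
|X-k|\le0.003,\qquad|Y-1-wY^2|\le0.003 .
\]
The second inequality fails at $Y=0$. It fails at $Y=2$ for $w\le0.23$, and at $Y=3$ for $w\ge0.23$. Hence the curve remains in $0<Y<3$. For $w=1$, the inequality fails for all $Y$. The curve therefore ends before $\lambda=(L+1)/P\le\gamma$.
\end{proof}

\begin{theorem}\label{thm:collapse}
Voltage collapse is PSPACE-complete on trees of maximum degree three with impedances in $\cone$. For every $\gamma\in(0,1)$, it is PSPACE-hard to distinguish $\lambda^*>1$ from $\lambda^*\le\gamma$. This holds even if $d$ is real, nonnegative, and supported on a bounded number of buses, and if, for $\lambda\le1$, the branch has all magnitudes within $\Delta$ of $1$ and all phase angle differences at most $\Delta$.
\end{theorem}
\begin{proof}
Take $\Phi$ from Lemma~\ref{lem:machine} and write the two components of $(X,Y)-\Phi$ as $A_i(X,\lambda)+B_i(Y,\lambda)$, for $i=1,2$. Start from a $\el{Seed}$ with variable $X$, add $A_1(u)$ to $p$ and $A_2(u)$ to $q$, and rotate the registers. This gives $(A_1,A_2,X)$. A second $\el{Seed}$ gives $(-B_1,B_2,Y)$ in the same way. Join the two and rotate the registers again, so that the root has $u=A_2+B_2$.

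The equation of this last $\el{Join}$ and the slack condition $u=0$ at the root say exactly that $(X,Y)=\Phi$. Without them, the program is explicit with parameters $(X,Y,\lambda)\in[-1,N]^2\times[0,1]$. Apply Lemma~\ref{lem:real} with $\mu=\min(10^{-4},\Delta)$. For each fixed $e$, substituting $\hat y$ into the two remaining equations gives
\[
(X,Y)=\hat\Phi(X,Y,\lambda),
\]
with $\hat\Phi$ as in Lemma~\ref{lem:machine} for $\lambda_1=0$. By block elimination, a solution is regular whenever $I-\partial_{X,Y}\hat\Phi$ is nonsingular.

For $e=0$ and $\lambda=0$, compute the fixed point in $Q$ by iteration, and round the corresponding voltages to a rational vector $V^0$ with $V^0_0=1$. With polynomially many bits, the demands $D(V^0)$ deviate from nominal by some $\|e\|\le\eta^8$, and $V^0$ is within $\rho$ of $y^*$ with $(X,Y)\in Q$. For this $e$, the vector $V^0$ is thus the solution given by $\hat y$ and the fixed point in $Q$. We use it as the base case.

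The direction $d$ equals $\eta^2$ at the buses with an element $\el{Add}(\lambda)$ and zero elsewhere. Each $\tilde w_j$ is a device composed with the single function $\lambda$, and it is then copied a bounded number of times. The number of such buses is therefore bounded.

\smallskip\noindent
Case 1: $\Psi$ is false.\\
Lemma~\ref{lem:machine} gives a regular curve from $V^0$ up to $\lambda=1$. Hence $\lambda^*>1$.

\smallskip\noindent
Case 2: $\Psi$ is true.\\
By the uniqueness in Lemma~\ref{lem:real}, a continuous curve of solutions from $V^0$ coincides with $\hat y$ while $(X,Y)$ stays in $[-1,N]^2$. By Lemma~\ref{lem:machine}, it never meets the boundary of this square and does not reach $\lambda=\gamma$. Hence $\lambda^*\le\gamma$.

\smallskip
In both cases the branch is given by $\hat y$, which has the stated magnitudes and angles. Lemma~\ref{lem:member} completes the proof.
\end{proof}

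\section{Continuation from No Load is PSPACE-Complete}

Theorem~\ref{thm:collapse} uses a loaded base case. On meshed networks, the branch can instead start from the flat profile $V^0=(1,\dots,1)$, where all demands vanish. The nonlinear elements are then absent at $\lambda=0$ and must be switched on without crossing a singularity.

\begin{lemma}\label{lem:embed}
Let $A$ be a nonsingular rational matrix, $c$ a rational vector, and $\epsilon_i\in\{0,1\}$. Suppose that the system
\begin{equation}\label{eq:recip}
(Ax+c)_i=\lambda\epsilon_i/\bar x_i
\end{equation}
has a positive solution at $\lambda=0$. One can construct in polynomial time a lossless instance of voltage collapse with flat base case, whose branch corresponds to the real curve of solutions of \eqref{eq:recip} through this solution, as long as that curve is positive. A point of the curve is regular if and only if both matrices $A\pm\lambda\operatorname{diag}(\epsilon_i/x_i^2)$ are nonsingular.
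\end{lemma}
\begin{proof}
Let $A_s$ and $A_a$ be the symmetric and antisymmetric parts of $A$. Take two copies $x^+,x^-$ of the variables and the equations
\[
\begin{pmatrix}A_s&A_a\\-A_a&-A_s\end{pmatrix}
\begin{pmatrix}x^+\\x^-\end{pmatrix}
+\begin{pmatrix}c\\-c\end{pmatrix}
=\lambda\begin{pmatrix}\epsilon/\bar x^+\\-\epsilon/\bar x^-\end{pmatrix}.
\]
They reduce to \eqref{eq:recip} when $x^+=x^-$, and their matrix is symmetric. Add a slack variable equal to $1$ for the constant terms, and divide every variable by its value at $\lambda=0$. The equations become $\bar V_i(BV)_i=\lambda q_i$ for $i\ne0$, where $B$ is real and symmetric, $q=(\epsilon,-\epsilon)$, and these rows of $B$ sum to zero. This is \eqref{eq:cpf} with impedances $\I/B_{ij}$ for $B_{ij}\neq0$ and with $d=\I q$.

The equations are invariant under conjugation and under exchanging the copies. By uniqueness, the branch is real with $x^+=x^-$. At such a point, the linearization splits into the real and imaginary parts of $x^+\pm x^-$. Its four blocks are the two stated matrices and their transposes.
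\end{proof}

\begin{theorem}\label{thm:noload}
Voltage collapse with flat, unloaded base case is PSPACE-complete on lossless networks with reactances of either sign.
\end{theorem}
\begin{proof}
The map $\Phi$ of Lemma~\ref{lem:machine} is computed by affine operations and polynomially many squarings, numbered $1,\dots,r$ in order of evaluation. Its intermediate values are bounded by an exponentially bounded $M_0$. We simulate it with reciprocals $\lambda/x$. The input $\lambda$ itself is $\lambda/1$.

For $\mu>0$ and $x\ge1$, put $\nu=\mu/\lambda$ and
\begin{align*}
E(x)&=\frac{\lambda}{\mu+\lambda/x}=\frac{x}{1+\nu x},\\
h(x)&=\frac{\lambda}{\mu+\lambda/x-\lambda/(x+1)}=\frac{x^2+x}{1+\nu(x^2+x)} .
\end{align*}
Both vanish at $\lambda=0$. Direct differentiation gives $0\le E'\le1$ and $|h''|\le12$. For a bias $M$ and $|y|\le M-1$, replace each squaring of $y$ by the gate
\[
\tfrac12\bigl(h(M+y)+h(M-y)\bigr)-h(M).
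\]
Its value is at most $6y^2$ in absolute value. Pass each of the two outputs through a final gate $E(M+y)-E(M)$, numbered $r+1$.

Let $\zeta>0$ be small. A gate is \emph{on} if $\nu\le\zeta$. It is then within $O(\zeta M^4)$ of $y^2$, or of $y$ for a final gate, together with its derivative. It is \emph{off} if $\nu\ge1/\zeta$, and then its value and derivative are $O(\zeta)$. Give gate $j$ the value $\mu=\zeta^{2(r+2-j)}$. For every $\lambda$ there is then a $j$ such that all earlier gates are on and all later gates are off.

By induction along the gates, all gate outputs are at most $6(M_0+1)^2$ in absolute value on $[-1,N]^2$ once $\zeta$ is small. We can therefore fix an exponentially bounded $M$, independent of $\zeta$, such that all gate inputs satisfy $|y|\le M-1$. We then take $\zeta\le\lambda_0$ sufficiently small, of polynomial length.

Let $\hat\Phi$ be the resulting map. For $\lambda\ge\zeta$, all gates are on, and $\hat\Phi$ satisfies the hypothesis of Lemma~\ref{lem:machine} with $\lambda_1=\zeta$. For $\lambda\le\zeta$, it is a contraction of $Q$ into $Q/2$, for one of two reasons. If $\lambda\le\zeta^3$, the final gates are off. If $\lambda\ge\zeta^3$, all other gates are on, so the first claim of Lemma~\ref{lem:machine} applies to the input of the final gates, which are $1$-Lipschitz and vanish at zero.

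Now write $(X,Y)=\hat\Phi$ as a system of equations. Its variables are $X$, $Y$, and the argument and value of each reciprocal. The arguments are positive, and we shift the other variables by constants to make them positive. Assign each equation ``value $=\lambda/\overline{\text{argument}}$'' to its argument, and assign the affine equations to the remaining variables. This system has the form \eqref{eq:recip}, and it is triangular at $\lambda=0$, so $A$ is nonsingular.

The two matrices of Lemma~\ref{lem:embed} differ only in the sign of the derivative of each reciprocal. Every path from the input of a gate to its output passes through exactly two reciprocals. Eliminating the gates thus reduces both matrices to $I-\partial_{X,Y}\hat\Phi$.

The branch therefore follows the fixed point in $Q$ up to $\lambda=\zeta$, and then the curve of Lemma~\ref{lem:machine}. Hence $\lambda^*>1$ if and only if $\Psi$ is false. Membership follows from Lemma~\ref{lem:member}.
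\end{proof}

\section{Conclusion}

This paper has shown that AC-reachability and voltage collapse are PSPACE-complete on tree networks. Unless $\mathrm{NP}=\mathrm{PSPACE}$, neither problem always has short certificates, for either answer. Unless $\exists\R=\mathrm{PSPACE}$, which would put PSPACE in the counting hierarchy, neither can be efficiently rewritten as the feasibility of a system of polynomial constraints, even with nonconvex constraints and binary variables.

These are worst-case results. The tree constructions use large flows on very short lines and demands of both signs. Theorems~\ref{thm:collapse} and~\ref{thm:noload} use numbers of polynomial length, and their branches are not claimed to be dynamically stable. The complexity of continuation from no load on trees with inductive lines remains open.

\end{document}
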